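\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefn}{Definition}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\tlc}{\widetilde{\mathcal{L}}}

\begin{document}

\title{Link concordance groups and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Donald--Owens concordance group of links splits as the sum of the knot concordance group and a complement, which has a $\zz/2$ summand and a $\zz^\infty\oplus(\zz/2)^\infty$ subgroup. We give a short proof of this theorem in which the only invariant is the linking number of two curves in $S^3$. The method also applies to oriented and to locally flat surfaces.
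\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The knot concordance group $\calc$ of Fox and Milnor \cite{fm} consists of oriented knots in $S^3$ under connected sum, modulo those which bound smooth disks in $D^4$. Donald and Owens \cite{do} enlarged it to a group of links by allowing the extra components to bound surfaces of Euler characteristic zero, and showed that the enlargement is very big. The purpose of this paper is to prove their theorem by elementary means.

A link in $S^3$ is \emph{partly oriented} if one component is marked, and that component alone carries an orientation. It is \emph{marked oriented} if one component is marked and all are oriented. In either case connected sums are formed along the marked components, and $-L$ is the result of reflecting $L$ and reversing whatever orientations it has. The following is the relation introduced in \cite{do}.

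\begin{maindefn}
\label{def:conc}
A \emph{slicing surface} for a partly oriented link $L$ is a smooth properly embedded surface in $D^4$ with boundary $L$, in which the marked component bounds a disk and every other connected component is an annulus or a M\"obius band. For a marked oriented link, the surface must also carry an orientation inducing that of $L$. Links $L_0$ and $L_1$ are \emph{$\chi$-concordant}, or $L_0\sim L_1$, if $-L_0\#L_1$ has a slicing surface.
\end{maindefn}

The main theorem is \cite[Theorem 1]{do}, which we state with the larger summand that the proof provides. The exponent $\infty$ denotes a countably infinite direct sum.

\begin{maintheorem}
\label{thm:main}
Connected sum makes the $\chi$-concordance classes of partly oriented links into an abelian group $\lc$. Regarding oriented knots as partly oriented links induces a split injection $\calc\hookrightarrow\lc$, so that
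$$\lc\cong\calc\oplus\lc_0.$$
The group $\lc_0$ has a $(\zz/2)^\infty$ direct summand, and in particular a $\zz/2$ direct summand. It also has a subgroup isomorphic to $\zz^\infty\oplus(\zz/2)^\infty$.
\end{maintheorem}

The idea is as follows. A component which links the marked one an odd number of times cannot bound a M\"obius band of a slicing surface. It is therefore joined by an annulus to a partner with the same linking number, up to sign. Counting such components modulo two gives the $(\zz/2)^\infty$ summand. The $\zz^\infty$ subgroup comes from one further equation, which says that the boundaries of two of these annuli have linking number zero.

The same count gives the oriented result \cite[Theorem 2]{do}, again with a larger summand.

\begin{maintheorem}
\label{thm:or}
Connected sum makes the $\chi$-concordance classes of marked oriented links into an abelian group $\tlc\cong\calc\oplus\tlc_0$, where $\calc$ is included as the classes of knots. There is an epimorphism $\tlc\to\lc$ which forgets the orientations of the unmarked components. The group $\tlc_0$ has a $\zz^\infty\oplus\zz/2$ direct summand.
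\end{maintheorem}

Both theorems hold for locally flat surfaces too, as we explain in Section \ref{sec:top}.

\medskip
\noindent{\bf Related work.}
The proof of Theorem \ref{thm:main} in \cite{do} first shows that the double cover of $D^4$ branched along a slicing surface is a rational homology ball when the link has nonzero determinant. The torsion is then detected by determinants. The $\zz^\infty$ subgroup comes from Lisca's classification of sums of lens spaces which bound rational balls \cite{lisca}, and so depends on Donaldson's diagonalisation theorem.

Sato and Yasuhara \cite{sy} have since proved a unique prime decomposition theorem for $\lc_0$ and $\tlc_0$, and shown that both are isomorphic to $\zz^\infty\oplus(\zz/2)^\infty$. That stronger result, which we do not reprove, implies the existence of the summands above. They distinguish infinitely many primes of each order using linking numbers in double branched covers, and in their introduction they sketch a shorter route which ties knots of infinite order and of order two in $\calc$ into an unmarked component. Both routes use their theory of prime elements, together with an obstruction to M\"obius bands involving the signature and the Arf invariant \cite{yasuhara}. The proof below needs no prime decomposition, branched covers or knot invariants, and does not even use that $\calc$ is nontrivial.

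Several ingredients have earlier sources. Lemma \ref{lem:group} is the usual argument for knots, adapted to links in \cite{do}, and written here with tangles as is customary for string links \cite{ledimet}. Lemma \ref{lem:lk} is classical. Donald and Owens use it to obtain their $\zz/2$ summand from the total linking number with the marked component, and also to exclude M\"obius bands in the proof of \cite[Theorem 4]{do}. Following individual annuli between the summands of a connected sum is the method of \cite[Section 2]{sy}. Amphichiral links with any odd linking number are known \cite{livingston,nt}, as is the fact that a triangle of nonzero linking numbers detects chirality (see for example \cite[Lemma 3.1]{kadokami}). What is added here is that ordinary linking numbers, taken one component at a time, suffice for the whole theorem.

\section{The partly oriented group using linking numbers}
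\label{sec:pf}

This section contains the entire proof of Theorem \ref{thm:main}. We construct the group, describe how a slicing surface pairs off components, and then exhibit the two families of links.

\begin{lemma}
\label{lem:group}
The relation $\sim$ on partly oriented links is an equivalence relation, and its classes form an abelian group $\lc$ with $-[L]=[-L]$. A link represents zero exactly when it has a slicing surface. The natural map $\calc\to\lc$ is a split injection, with complement the subgroup $\lc_0$ of classes whose marked component is slice.
\end{lemma}

\begin{proof}
Let $I=[0,1]$. Removing a small ball about a point of the marked component turns a link into a tangle in $B=D^2\times I$, made up of some circles and one arc which runs from the centre of the bottom to the centre of the top. Connected sum corresponds to stacking tangles. Up to isotopy it is associative and has the unknot as identity. It is commutative because one summand, with its circles, can be shrunk and slid along the arc of the other.

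Let $T_0$ and $T_1$ be tangles for $L_0$ and $L_1$. The link
$$(T_0\times\{0\})\cup(\partial T_0\times I)\cup(T_1\times\{1\})$$
in the boundary of the four-ball $B\times I$ is $-L_0\#L_1$, since the two copies of $B$ inherit opposite orientations and the two arcs are traversed in opposite directions. Thus $L_0\sim L_1$ means that this link has a slicing surface in $B\times I$. After inserting a collar we may take the surface to be a product near the boundary.

The surface $T_0\times I$ proves reflexivity, and reflecting the last coordinate proves symmetry. For transitivity, glue surfaces for $L_0\sim L_1$ and $L_1\sim L_2$ along $T_1$. The two disks meet in an arc and form a disk. The other pieces are glued along circles, so they form components of Euler characteristic zero. Once the closed ones are deleted, these are annuli and M\"obius bands.

Surfaces for $L_0\sim L_1$ and $L_0'\sim L_1'$ may also be stacked in the $I$ direction of $B$. This joins the two disks along an arc and leaves the other components alone, so $L_0\#L_0'\sim L_1\#L_1'$. The classes therefore form a commutative monoid. By Definition \ref{def:conc} its zero consists of the links with a slicing surface. Hence $L\sim L$ says that $[-L]+[L]=0$, and the monoid is a group.

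A slice disk for a knot is a slicing surface, so there is a homomorphism $\calc\to\lc$. Keeping only the disk of a slicing surface shows that passing to the marked component gives a homomorphism $\lc\to\calc$. This is left inverse to the first map, and its kernel is $\lc_0$.
\end{proof}

The next lemma is the only obstruction we need.

\begin{lemma}
\label{lem:lk}
Let $G$ and $G'$ be disjoint compact surfaces properly embedded in $D^4$. Then $\lk(\partial G,\partial G')$ is even for any orientations of the boundaries. It is zero if these are induced by orientations of $G$ and $G'$.
\end{lemma}

\begin{proof}
Choose Seifert surfaces $S$ and $S'$ for $\partial G$ and $\partial G'$, with $S$ transverse to $\partial G'$. In $\rr^4=D^4\cup(S^3\times[0,\infty))$ the closed surfaces
$$G\cup(\partial G\times[0,1])\cup(S\times\{1\})\quad\text{and}\quad G'\cup(\partial G'\times[0,2])\cup(S'\times\{2\})$$
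meet transversely in the points of $(S\cap\partial G')\times\{1\}$, whose signed count is the linking number. Closed surfaces in $\rr^4$ have intersection number zero, modulo two in general and over $\zz$ if they are oriented.
\end{proof}

Let $L$ be a partly oriented link with marked component $K$. The \emph{weight} of an unmarked component $J$ is $|\lk(K,J)|$. If the weight is nonzero, we always give $J$ its \emph{preferred orientation}, for which $\lk(K,J)>0$. These data behave as follows.
\begin{itemize}
\item[(a)] In a connected sum, weights, preferred orientations and linking numbers within each summand are unchanged, and unmarked components from different summands have linking number zero. Indeed each unmarked component has a Seifert surface inside its own copy of $B$.
\item[(b)] Passing from $L$ to $-L$ preserves weights, and negates the linking number of any two unmarked components of nonzero weight. Indeed reflection negates all linking numbers, and reversing $K$ then restores those which involve $K$.
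\end{itemize}

\begin{lemma}
\label{lem:pair}
Let $F$ be a slicing surface for $L$, and let $J$ be a component of $L$ of odd weight. Then the component of $F$ containing $J$ is an annulus, whose other boundary circle $J'$ has the same weight. With the preferred orientations on $J$ and $J'$, the annulus can be oriented to have boundary $J-J'$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:lk} to this component and the disk bounded by $K$. Since $\lk(K,J)$ is odd, the component is not a M\"obius band, so it is an annulus. Orient it, and then $J'$, so that its boundary is $J-J'$. Now $\lk(K,J')=\lk(K,J)>0$, so $J'$ has the same weight as $J$ and carries its preferred orientation.
\end{proof}

\begin{proposition}
\label{prop:torsion}
The group $\lc_0$ has a $(\zz/2)^\infty$ direct summand.
\end{proposition}

\begin{proof}
For odd $n>0$, let $c_n(L)\in\zz/2$ count the components of $L$ of weight $n$. By (a) and (b), $c_n$ is additive and $c_n(-L)=c_n(L)$. By Lemma \ref{lem:pair} it vanishes on links with a slicing surface. We thus have a homomorphism
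$$c=(c_1,c_3,c_5,\dots):\lc_0\longrightarrow\bigoplus_{n\text{ odd}}\zz/2.$$
To split it, it suffices to find for each odd $n$ a link $A_n=K\cup J_n$ such that $K$ is unknotted, $J_n$ has weight $n$, and $-A_n=A_n$. For then $2[A_n]=0$, and the elements $c([A_n])$ are the standard basis.

In $S^3=(\cc\times\rr)\cup\{\infty\}$ let $K$ be the axis $(\{0\}\times\rr)\cup\{\infty\}$, and let $J_n$ be the curve
$$\gamma(t)=\big((2+\sin2t)\,e^{int},\ \sin t\big),\qquad t\in\rr/2\pi\zz.$$
This turns $n$ times about the axis at constant angular speed, so it is immersed and has weight $n$. The point $\gamma(t)$ determines $\sin t$ and $\sin 2t$, and hence determines $t$ unless $\sin t=0$. The two remaining points $\gamma(0)=(2,0)$ and $\gamma(\pi)=(-2,0)$ are distinct, so $J_n$ is embedded. Finally $\gamma(t+\pi)=-\gamma(t)$, as $n$ is odd. The map $x\mapsto-x$ therefore preserves $J_n$ while reversing the orientations of $S^3$ and $K$, which shows that $-A_n=A_n$.
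\end{proof}

For each $n\ge1$, choose a link $P_n=K\cup X\cup Y$ with unknotted marked component $K$ and
$$\lk(K,X)=1,\qquad\lk(K,Y)=3,\qquad\lk(X,Y)=n.$$
One example is the closure of the pure braid $\sigma_1^2\sigma_2^3\sigma_1^{2n}\sigma_2^3$, with strands labelled $X,K,Y$ in order.

\begin{proposition}
\label{prop:free}
The classes $[P_n]$, $n\ge1$, are linearly independent in $\lc_0$.
\end{proposition}

\begin{proof}
A nontrivial relation would give a slicing surface $F$ for a sum $Q_1\#\cdots\#Q_r$ with $r\ge1$, in which each $Q_i$ is some $\pm P_n$ and no $P_n$ occurs with both signs. Let $X_i$ and $Y_i$ be the components of $Q_i$ of weights $1$ and $3$, and put $\lambda_i=\lk(X_i,Y_i)$. By (b), $\lambda_i=\pm n$ when $Q_i=\pm P_n$. Hence $\lambda_i\ne0$ and $\lambda_i+\lambda_j\ne0$ for all $i$ and $j$.

By Lemma \ref{lem:pair}, two of the components of $F$ are annuli with boundaries $X_1-X_j$ and $Y_1-Y_k$, for some $j\neq1$ and $k\ne1$. They are disjoint, so Lemma \ref{lem:lk} and (a) give
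$$0=\lk(X_1-X_j,\,Y_1-Y_k)=
\begin{cases}
\lambda_1&\text{if }j\ne k,\\
\lambda_1+\lambda_j&\text{if }j=k.
\end{cases}$$
Either case is a contradiction.
\end{proof}

The subgroup generated by the $[P_n]$ is torsion-free, so it meets the summand of Proposition \ref{prop:torsion} trivially. Together they span a copy of $\zz^\infty\oplus(\zz/2)^\infty$ in $\lc_0$, and Theorem \ref{thm:main} is proved.

\section{Using oriented annuli}
\label{sec:or}

When every component is oriented, the counts of Proposition \ref{prop:torsion} can be made with signs.

\begin{proof}[Proof of Theorem \ref{thm:or}]
Repeat the proof of Lemma \ref{lem:group} with oriented tangles and surfaces. In each gluing the two pieces induce opposite orientations on their common boundary, so the result is oriented. This gives the group $\tlc\cong\calc\oplus\tlc_0$. An oriented slicing surface is also a slicing surface for the underlying partly oriented link, so forgetting orientations defines a homomorphism $\tlc\to\lc$. It is onto because every link can be oriented.

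For $n\in\zz$ let $N_n(L)$ be the number of unmarked components $J$ with $\lk(K,J)=n$, where $K$ is the marked component. These numbers are additive, and $N_n(-L)=N_{-n}(L)$. If an annulus of a slicing surface has oriented boundary $J+J'$, then $\lk(K,J')=-\lk(K,J)$ by Lemma \ref{lem:lk}. It follows that
$$(N_0\bmod 2,\ N_1-N_{-1},\ N_2-N_{-2},\ \dots):\tlc_0\longrightarrow\zz/2\oplus\zz^\infty$$
is a well-defined homomorphism. It takes the $(2,2n)$-torus links, for $n\ge0$ and oriented with linking number $n$, to the standard generators. The link with $n=0$ is the two-component unlink $U$, and $2[U]=0$ because $-U=U$. The homomorphism therefore splits.
\end{proof}

\section{Using locally flat embeddings}
\label{sec:top}

Lisca's theorem concerns smooth four-manifolds, and the locally flat result for partly oriented links in \cite[Theorem 4.1]{do} provides only a $(\zz/2)^\infty$ subgroup of the complement. Linking numbers work equally well in both categories.

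\begin{theorem}
Theorems \ref{thm:main} and \ref{thm:or} remain true if slicing surfaces are only required to be locally flat, and $\calc$ is replaced by the topological knot concordance group.
\end{theorem}

\begin{proof}
Adding collars and gluing along product neighbourhoods preserve local flatness, so the proof of Lemma \ref{lem:group} goes through. In Lemma \ref{lem:lk}, approximate the inclusions of $G$ and $G'$, relative to the boundary, by smooth maps with disjoint images. The intersection count applies to these maps as it stands. All the remaining arguments depend on the embedding of a slicing surface only through these two lemmas.
\end{proof}

\section{Further questions}
\label{sec:questions}

We end with two questions about how far elementary arguments can go.
\begin{itemize}
\item Proposition \ref{prop:free} proves independence without producing a homomorphism to $\zz$. Is there a closed formula in the pairwise linking numbers which defines a homomorphism $\lc\to\zz$ that is nonzero on $[P_1]$?
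\item By \cite{sy}, the group $\tlc_0$ also contains $(\zz/2)^\infty$. Can this be shown without using knot invariants or covering spaces?
\end{itemize}

\end{document}
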